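# Stable Networks without Alignment or Consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadler and Golub show that a pairwise stable network is a nested split graph or consists of ordered overlapping cliques, provided that players agree on who is a desirable partner and that desirability is aligned with the desire for links. This paper removes both hypotheses. If the players fall into groups that agree internally, the networks that can be stable are exactly those obeying a simple exchange rule. With one group, these are the complements of threshold tolerance graphs. In an arbitrary game with $n$ players, $k$ groups and $V$ disagreements within groups, every stable network is within $O(\min\{V,(nV)^{1/2},(kn^2V)^{1/3}\})$ link changes of such a network. Whenever this bound improves on the trivial bound $n^2$, its order is optimal in all three parameters. Counting failures of alignment as well gives bounds of optimal order on the distance to the two original structures.

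## 1 Introduction

Students looking for study partners may broadly agree about who is worth working with. They rarely agree completely, and students in different majors may hardly agree at all. Nor does a student's appeal determine how selective she is: one strong student welcomes everyone, while another works alone. This paper asks how much of the structure of stable networks survives such heterogeneity.

The starting point is the main theorem of Sadler and Golub (2021), who study games in which players choose both links and actions. They make two assumptions. *Consistency* says that players rank potential partners in the same way. *Alignment* ties a player's willingness to link to her place in that ranking. Together these force every strictly pairwise stable network to be a nested split graph or to consist of ordered overlapping cliques. The theorem does not apply if either assumption fails even once, and the authors list heterogeneous rankings and noisy payoffs as directions for further work.

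I first determine exactly what agreement implies when alignment is dropped. Divide the players into groups, each with its own ranking of the whole population. The networks that can be stable are precisely the *cutoff graphs*. In these graphs each group can be ordered by selectivity, and whenever two links cross, their two less selective endpoints are also linked.

The main result drops agreement as well. In any game, the number of violations of consistency within groups controls the distance from a stable network to a cutoff graph. A companion result counts violations of alignment too, and it reduces to the dichotomy of Sadler and Golub when the counts vanish. Table 1 collects the bounds. Examples show that each has the optimal order.

| What is counted | Nearby structure | Order of link changes |
|---|---|---|
| $V$ disagreements within $k$ groups | Cutoff graph | $\min\{V,(nV)^{1/2},(kn^2V)^{1/3}\}$ |
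| $K$ disagreements and substitute patterns | Nested split graph | $\min\{K,(n^2K)^{1/3}\}$ |
| $K$ disagreements and complement patterns | Ordered overlapping cliques | $\min\{K,(n^2K)^{1/3}\}$ |

*Table 1: The main results. The counts are defined in Section 2.2.*

Three applications follow. In separable games, a single monotonicity condition yields an exact characterization, where the earlier result needs two. The bounds extend to convex linking costs when players can swap partners. They also cover random payoffs with arbitrary correlation. Section 7 describes the earlier work on which the arguments build.

## 2 Framework

A **network game with network formation** has a set $N$ of $n$ players, action sets $S_i$, and payoffs $u_i(G,\mathbf s)$. Here $G$ is a simple undirected graph on $N$ and $\mathbf s$ is an action profile. The pair $(G,\mathbf s)$ is an **outcome**. Write $G_i$ for the set of neighbors of $i$, and put
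$$\Delta_{ij}u_i=u_i(G+ij,\mathbf s)-u_i(G-ij,\mathbf s).$$

### 2.1 Solution concepts

An outcome is **strictly pairwise stable** if $\mathbf s$ is a Nash equilibrium given $G$, every link has positive marginal value to both endpoints, and every missing link has negative marginal value to at least one.

The upper bounds need less. Call an outcome **stable** if no missing link has positive marginal value to both endpoints. This includes all pairwise stable outcomes, whether or not indifference is allowed.

Fix a stable outcome. For $i\ne j$, say that $i$ **accepts** $j$, written $i\to j$, if $ij\in G$ or $\Delta_{ij}u_i>0$. Otherwise $i$ **rejects** $j$. Stability gives
$$ij\in G\iff i\to j\text{ and }j\to i.\tag{1}$$
At a strictly pairwise stable outcome, $i\to j$ just means $\Delta_{ij}u_i>0$. The proofs of the upper bounds use nothing about the relation $\to$ except (1).

### 2.2 Counting failures of the ordinal conditions

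For distinct players $j,\ell$, define
$$\begin{aligned}
\operatorname{In}(j,\ell)&=\{x\notin\{j,\ell\}: x\to j,\ x\not\to\ell\},\\
\operatorname{Out}(j,\ell)&=\{y\notin\{j,\ell\}: j\to y,\ \ell\not\to y\}.
\end{aligned}$$
The first set is evidence that $j$ is more desirable than $\ell$. The second is evidence that $j$ is more willing to link.

**Definition 1.** A **disagreement** between $j$ and $\ell$ is a choice of $y\in\operatorname{Out}(j,\ell)$ and $y'\in\operatorname{Out}(\ell,j)$. It **involves** the four players $j,\ell,y,y'$. Let $V$ be the number of disagreements, summed over unordered pairs $\{j,\ell\}$.

Given a partition $\mathcal P$ of $N$ into groups, the disagreement is **within** a group $\Gamma$ if $j,\ell\in\Gamma$. The players $y,y'$ may belong to any groups. Let $V_{\mathcal P}$ be the number of disagreements within groups.

Consistency, in the sense of Sadler and Golub, rules out disagreements at every strictly pairwise stable outcome. The next two counts concern alignment.

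**Definition 2.** A **complement pattern** is a tuple $(j,\ell,x,y)$ with $x\in\operatorname{In}(j,\ell)$ and $y\in\operatorname{Out}(j,\ell)$. A **substitute pattern** is a tuple with $x\in\operatorname{In}(j,\ell)$ and $y\in\operatorname{Out}(\ell,j)$. In both, $x=y$ is allowed. Their numbers are $A^+$ and $A^-$, respectively.

From consistency and alignment, Sadler and Golub (2021, Lemma 1) obtain weak orders of desirability and of willingness to link that are identical or opposed. Identical orders give $V=A^-=0$, and opposed orders give $V=A^+=0$.

In a general game no such orders exist. Even when $V=0$, three players may accept one another only around a directed cycle. The following order serves as a substitute.

Order a group $\Gamma$ by decreasing number of players accepted. Break ties by decreasing number of acceptances received from $\Gamma$, and then arbitrarily. A **reversal** is a triple $(j,\ell;y)$ with $j$ ahead of $\ell$ in $\Gamma$ and $y\in\operatorname{Out}(\ell,j)$. It is **covered** if some disagreement within $\Gamma$ involves all three players.

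**Lemma 1.** In this order:

(a) If $j$ is ahead of $\ell$, then $|\operatorname{Out}(j,\ell)|\ge|\operatorname{Out}(\ell,j)|-1$.

(b) Every reversal $(j,\ell;y)$ with $\ell y\in G$ is covered.

(c) For each $y$, at most one reversal $(j,\ell;y)$ is uncovered.

*Proof.* See Appendix A.1.

## 3 The structure of stable graphs

A graph is a **nested split graph** if $G_i\subseteq G_j\cup\{j\}$ whenever $|G_i|\le|G_j|$. It consists of **ordered overlapping cliques** if, under some numbering of the players, the sets $G_i\cup\{i\}$ are intervals whose endpoints are nondecreasing in $i$. The **distance** between graphs $G$ and $H$ on $N$ is $|G\triangle H|$.

**Definition 3.** Write $\Gamma(i)$ for the group containing $i$. A graph $G$ is a **cutoff graph** for $\mathcal P$ if there are cutoffs $t_i$ and values $a_j^\Gamma$, for $i,j\in N$ and $\Gamma\in\mathcal P$, such that for all $i\neq j$,
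$$ij\in G\iff a_j^{\Gamma(i)}\ge t_i\ \text{ and }\ a_i^{\Gamma(j)}\ge t_j .$$

With one group these are the **co-TT graphs**, or complements of threshold tolerance graphs, of Monma, Reed and Trotter (1988).

### 3.1 General characterization

The main theorem makes no assumption about payoffs.

**Theorem 1.** Let $(G,\mathbf s)$ be a stable outcome of any network game with network formation, and let $\mathcal P$ be any partition into at most $k$ groups. There is a cutoff graph $H$ for $\mathcal P$ with
$$|G\triangle H|\le 100\min\Big\{V_{\mathcal P},\ (nV_{\mathcal P})^{1/2},\ (kn^2V_{\mathcal P})^{1/3}\Big\}.$$
A player involved in no disagreement within any group has the same neighbors in $G$ and $H$.

The proof records who accepts each player as a binary word, makes these words monotone, and converts the result into a graph. Two lemmas carry out the last two steps.

A **word** on positions $1,\dots,r$ assigns $0$ or $1$ to each position, except that one position may be blank. An **inversion** is a pair $p<p'$ with $0$ at $p$ and $1$ at $p'$. The **defect** of a word is the least number of entries that must be changed to remove all its inversions.

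**Lemma 2.** Given $M$ words on $r$ positions, let $w_{pp'}$ of them have an inversion at $(p,p')$, and let $Q=\sum_{p<p'}w_{pp'}^2$. The sum of the defects is at most
$$14\min\{(rQ)^{1/2},\ (MrQ)^{1/3}\}.$$

*Proof.* See Appendix A.2. The idea is that a word with large defect has many inversions between nearby positions. There are few such pairs of positions, so many words must share them.

Now let $\sqsupseteq$ be a partial order on $N\times N$. A **conflict** consists of ordered pairs $(i',j')\sqsupseteq(i,j)$ such that $ij\in G$ and $i'$ rejects $j'$. For $F\subseteq N\times N$, let $H(F)$ be the graph that links distinct $i,j$ when both $(i,j)$ and $(j,i)$ lie in $F$.

**Lemma 3.** Suppose $Z\subseteq N\times N$ contains both pairs of every conflict. Let $F_0\subseteq Z$ be upward closed within $Z$, and suppose it differs from the relation $\to$ on $E$ off-diagonal pairs of $Z$. Then some upward closed $F\subseteq N\times N$ satisfies $|G\triangle H(F)|\le E$. Moreover, each pair in $G\triangle H(F)$ lies in $Z$ in at least one of its two orders.

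*Proof.* Let $L$ consist of the pairs $(i,j)\notin Z\setminus F_0$ with $ij\in G$, and let $F$ be the upward closure of $L$.

If a link of $G$ is missing from $H(F)$, one of its two orders is outside $L$. That order is an acceptance in $Z\setminus F_0$.

If a link of $H(F)$ is missing from $G$, then by (1) one of its orders is a rejection. It lies above some element of $L$, and the two form a conflict, so both are in $Z$. The lower pair is then in $F_0$, and therefore the rejection is in $F_0$ too.

Thus each pair in $G\triangle H(F)$ accounts for a different one of the $E$ discrepancies. ∎

*Proof of Theorem 1.* Fix a group $\Gamma$, ordered as in Lemma 1. Let $V_\Gamma$ count the disagreements within $\Gamma$, let $X_\Gamma$ be the set of players they involve, and put $r_\Gamma=|\Gamma\cap X_\Gamma|$. Then $r_\Gamma\le|X_\Gamma|\le4V_\Gamma$.

For each $y\in X_\Gamma$, form a word on the ordered set $\Gamma\cap X_\Gamma$. Its entry at $j$ is $1$ if $j$ accepts $y$, $0$ if $j$ rejects $y$, and blank if $j=y$. Inversions are reversals, and $w_{j\ell}\le|\operatorname{Out}(\ell,j)|$ for $j$ ahead of $\ell$. There are two kinds of pairs.

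- If $\operatorname{Out}(j,\ell)\ne\emptyset$, Lemma 1(a) gives $w_{j\ell}^2\le2|\operatorname{Out}(j,\ell)||\operatorname{Out}(\ell,j)|$. These pairs contribute at most $2V_\Gamma$ to $Q$.
- Otherwise $w_{j\ell}\le1$. At most $6V_\Gamma$ pairs carry a covered reversal. By Lemma 1(c), at most $|X_\Gamma|\le4V_\Gamma$ pairs carry an uncovered reversal with $y\in X_\Gamma$.

Hence $Q\le12V_\Gamma$. By Lemma 2, the words can be made nonincreasing with
$$E_\Gamma\le50\min\{(r_\Gamma V_\Gamma)^{1/2},\ (nr_\Gamma V_\Gamma)^{1/3}\}$$
changes. Do this for every group, and fill the blanks so that the words stay nonincreasing.

Set $(j,y)\sqsupseteq(\ell,y)$ when $j$ is weakly ahead of $\ell$ in the same group. By Lemma 1(b), every conflict lies in
$$Z=\bigcup_\Gamma(\Gamma\cap X_\Gamma)\times X_\Gamma .$$
The ones in the corrected words form a set $F_0$ that is upward closed within $Z$. Lemma 3 gives an upward closed $F$ with $|G\triangle H(F)|\le\sum_\Gamma E_\Gamma$, and no pair containing a player outside $\bigcup_\Gamma X_\Gamma$ is changed.

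Let $t_i\geq 1$ be the position of $i$ in her group. Let $a_y^\Gamma$ be the position of the last $j\in\Gamma$ with $(j,y)\in F$, or $0$ if there is none. Then $(i,y)\in F$ exactly when $a_y^{\Gamma(i)}\ge t_i$, so $H(F)$ is a cutoff graph.

Finally, $r_\Gamma\le4V_\Gamma$ and $\sum_\Gamma r_\Gamma\le n$. The inequalities of Cauchy–Schwarz and Hölder give
$$\sum_\Gamma(r_\Gamma V_\Gamma)^{1/2}\le\min\{2V_{\mathcal P},(nV_{\mathcal P})^{1/2}\},\qquad
\sum_\Gamma(nr_\Gamma V_\Gamma)^{1/3}\le(kn^2V_{\mathcal P})^{1/3}.\qquad∎$$

When there are no disagreements within groups, the description is exact.

**Theorem 2.** For a graph $G$ and a partition $\mathcal P$, the following are equivalent.

(a) In some game, $G$ is part of a stable outcome with $V_{\mathcal P}=0$.

(b) $G$ is a cutoff graph for $\mathcal P$.

(c) Each group can be linearly ordered so that the following **exchange rule** holds. Let $i$ be weakly ahead of $i'$ in some group and $j$ weakly ahead of $j'$ in some group, with $i\ne j$. If $ij'\in G$ and $i'j\in G$, then $ij\in G$.

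(d) Some game has a unique strictly pairwise stable outcome, with graph $G$ and $V_{\mathcal P}=0$.

*Proof.* Theorem 1 gives (a)⇒(b), and (d)⇒(a) is immediate.

For (b)⇒(d), take singleton action sets and $u_i=\sum_{j\in G_i}(a_j^{\Gamma(i)}-t_i+\eta)$. For small $\eta>0$, a summand is positive if $a_j^{\Gamma(i)}\ge t_i$ and negative otherwise. Thus $G$ is the unique strictly pairwise stable graph. Within a group, $t_j\le t_\ell$ implies $\operatorname{Out}(\ell,j)=\emptyset$, so $V_{\mathcal P}=0$.

For (b)⇒(c), order each group by increasing cutoff. The two given links imply $a_j^{\Gamma(i)}\ge t_{i'}\ge t_i$ and $a_i^{\Gamma(j)}\ge t_{j'}\ge t_j$.

For (c)⇒(b), let $t_i$ be the position of $i$ in her group. Let $a_j^\Gamma$ be the position of the last neighbor of $j$ in $\Gamma$, or $0$ if there is none. Linked players meet each other's cutoffs, and the exchange rule gives the converse. ∎

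**Remark 1.** With one group, Theorem 2 says that consistency alone permits exactly the co-TT graphs. These are strongly clustered. If $j$ and $\ell$ are neighbors of $i$ with $a_j,a_\ell\ge a_i$, then $t_j\le a_i\le a_\ell$ and $t_\ell\le a_i\le a_j$. So the more desirable neighbors of each player form a clique.

Nested split graphs are co-TT, as one sees by ordering players by decreasing degree in (c). So are ordered overlapping cliques, with $a_i=i$ and $t_i=\min(G_i\cup\{i\})$. Every interval graph is also co-TT, with intervals $[t_i,a_i]$. Two disjoint stars with three leaves each therefore show that the original dichotomy fails without alignment.

### 3.2 The role of alignment

The dichotomy returns, approximately, when failures of both hypotheses are rare.

**Theorem 3.** Let $(G,\mathbf s)$ be a stable outcome of any network game with network formation.

(a) For $K=V+A^-$, the graph $G$ is within distance $430\min\{K,(n^2K)^{1/3}\}$ of a nested split graph.

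(b) For $K=V+A^+$, the graph $G$ is within distance $430\min\{K,(n^2K)^{1/3}\}$ of a graph consisting of ordered overlapping cliques.

*Proof.* See Appendix A.3.

Under the hypotheses of Sadler and Golub, one of the two values of $K$ is zero. Theorem 3 then gives their dichotomy.

### 3.3 Separable network games

A game is **separable** if the players share an action set $S\subseteq\mathbb R$ and
$$u_i(G,\mathbf s)=v_i(\mathbf s)+\sum_{j\in G_i}g(s_i,s_j).$$
It has **action–link complements** (**substitutes**) if the sign of $g$ is nondecreasing (nonincreasing) in its first argument. It has **positive** (**negative**) **spillovers** if the same holds for the second argument. Sadler and Golub impose one condition of each kind.

**Corollary 1.** Fix any one of these four conditions. The graphs occurring in strictly pairwise stable outcomes of separable games with that condition are exactly the co-TT graphs.

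*Proof.* A disagreement requires
$$g(s_j,s_y)>0\ge g(s_\ell,s_y),\qquad g(s_\ell,s_{y'})>0\ge g(s_j,s_{y'}).$$
Monotonicity of the sign in either argument rules this out, so Theorem 2 applies.

Conversely, take a co-TT graph. Lower the cutoffs slightly and then perturb, so that all $2n$ values and cutoffs are distinct. For positive spillovers, let $S=\{a_1,\dots,a_n\}$ and $g(a_i,s)=s-t_i$. For substitutes, let $S=\{t_1,\dots,t_n\}$ and $g(s,t_j)=a_j-s$. Choose $v_i$ to make $a_i$, respectively $t_i$, strictly dominant on every graph. The given graph is then the unique strictly pairwise stable one. Negating actions handles the other two conditions. ∎

## 4 Optimality of the bounds

No two graphs are more than $n^2$ apart. Subject to this ceiling, Theorems 1 and 3 can be improved only in their constants.

**Theorem 4.** There is an absolute constant $c>0$ such that the following holds for all $n\ge6$, $k\ge1$ and $v\ge216$. Each game below has $n$ players and a unique strictly pairwise stable outcome, with graph $G$.

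(a) There are a game and a partition into at most $k$ groups with $V_{\mathcal P}\le v$, such that the distance from $G$ to every cutoff graph for $\mathcal P$ is at least
$$c\min\{v,(nv)^{1/2},(kn^2v)^{1/3},n^2\}.$$

(b) For each choice of sign, there is a game with $V+A^\pm\le v$, such that the distance from $G$ to every co-TT graph is at least
$$c\min\{v,(n^2v)^{1/3},n^2\}.$$

By Remark 1, part (b) applies to both classes in Theorem 3.

*Proof.* Any acceptance relation arises from singleton action sets and additive link payoffs of $\pm1$. In that game, (1) defines the unique strictly pairwise stable graph. It therefore suffices to construct relations.

*An obstruction.* Take six distinct players, with $x_1,x_2,x_3$ in one group and $y_1,y_2,y_3$ in the same or another group. No cutoff graph links $x_p$ to $y_{p'}$ exactly when $p\ne p'$. Indeed, for each $p$, one of $x_p,y_p$ would miss the other's cutoff. Two of these three failures have the same direction. By symmetry, the values used by the group of the $x_p$ would satisfy
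$$a_{y_1}<t_{x_1}\le a_{y_2}<t_{x_2}\le a_{y_1},$$
which is impossible.

A **cell** is a set of $3h$ players in one group, with $h$ players of each of three colors. Suppose that, between two disjoint cells, players are linked exactly when their colors differ. The cells contain $h^6$ copies of the obstruction, and each pair across the cells lies in $h^4$ of them. Any cutoff graph must therefore change at least $h^2$ of these pairs.

*First construction.* Take positive integers $q,\kappa,h$ with $\kappa\le k$ and $6q\kappa h\le n$. Form $q$ levels, each containing two cells from each of $\kappa$ groups. Put each remaining player in the first group, on a new level of her own. A player accepts everyone on higher levels, no one on lower levels, and the players of other colors on her own level. The distance to every cutoff graph is at least
$$q\binom{2\kappa}{2}h^2\ge q\kappa^2h^2 .$$

If $j$ is on a lower level than $\ell$, then $\operatorname{In}(j,\ell)=\operatorname{Out}(\ell,j)=\emptyset$. Such pairs contribute nothing to $V_{\mathcal P}$ or $A^+$. At most $18q\kappa h^2$ unordered pairs share a level and a group, and for them each In or Out set has size at most $2\kappa h$. Thus $V_{\mathcal P}\le72q\kappa^3h^4$. When $\kappa=1$, we also get $V+A^+\le216qh^4$.

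*Second construction.* Use one group and $q$ levels, each with a core cell and a peripheral cell. Link all core players to each other. Link a core player to a peripheral player if the core player's level is higher, or if their levels agree and their colors differ. There are no other links, and players accept exactly their neighbors.

Disagreements occur only between members of the same cell, whose Out sets have size at most $h$. Hence $V\le9qh^4$. Acceptance is symmetric, so $A^-=2V$ and $V+A^-\le27qh^4$. The distance to every co-TT graph is at least $qh^2$.

*Parameters.* Put $n'=n/6$ and $v'=v/216$. We want $q\kappa^2h^2$ large, subject to
$$\kappa\le k,\qquad q\kappa h\le n',\qquad q\kappa^3h^4\le v'.$$
Real values $q,\kappa,h\ge1$ suffice, since rounding down loses a factor of at most $32$.

If $v'\le n'$, take $q=v'$ and $\kappa=h=1$, which gives $q\kappa^2h^2=v'$. Otherwise, take
$$\lambda=\min\{(v'/n')^{1/2},(kv'/n')^{1/3},n'\},\quad \kappa=\min\{k,\lambda\},\quad h=\lambda/\kappa,\quad q=n'/\lambda .$$
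Then $q\kappa h=n'$ and $q\kappa^3h^4=n'\lambda^3/\kappa\le v'$, while $q\kappa^2h^2=n'\lambda$. This proves (a).

Taking $k=1$ in both constructions proves (b), because $(nv)^{1/2}$ always lies between $v$ and $(n^2v)^{1/3}$. ∎

## 5 Other applications

### 5.1 Convex linking costs

With convex costs, a player may refuse a good partner only because she is busy. Sadler (2023) addresses this by allowing swaps. Suppose $u_i$ depends on the graph only through $G_i$. Call an outcome **swap-proof** if no two unlinked players can both gain strictly by linking, each dropping at most one link. Assume that, at the given actions, each player has a strict ranking of partners, and that replacing a neighbor by a higher-ranked non-neighbor is always a strict gain. Costs may depend arbitrarily on the player and on her degree.

**Corollary 2.** At a swap-proof outcome, let $i\to j$ mean that $i$ ranks $j$ weakly above some neighbor. Theorems 1 and 3 hold with the counts computed from this relation. In particular, if the members of each group share a ranking of $N$, then $G$ is a cutoff graph.

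*Proof.* Neighbors accept each other. Two unlinked players who accepted each other would both gain by linking and dropping their worst neighbors. Hence (1) holds. A shared ranking rules out disagreements within the group. ∎

### 5.2 Stochastic payoffs

**Corollary 3.** Fix $k$ groups of equal size. Draw a game and a stable outcome from any joint distribution under which each possible disagreement within a group has probability at most $\varepsilon$. The expected distance to the nearest cutoff graph is at most $100\,\varepsilon^{1/3}n^2$.

*Proof.* We have $\mathbb E V_{\mathcal P}\le\varepsilon k(n/k)^2n^2$. Apply Theorem 1 and Jensen's inequality. ∎

The bound does not depend on the number of groups, the correlation between shocks, or the rule for selecting an equilibrium.

## 6 Discussion

**How many groups make the characterization vacuous?** Every graph is a cutoff graph when all groups are singletons. The restrictions persist almost up to that point, even if the groups are unobserved.

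**Proposition 1.** Every graph is a cutoff graph for some partition into at most $n+1-\lfloor\frac12\log_2n\rfloor$ groups. The fraction of graphs that are cutoff graphs for some partition into at most $n-62\ln n$ groups tends to zero.

*Proof.* By Ramsey's theorem, there is a clique or an independent set of size $\lfloor\frac12\log_2n\rfloor$. Make it a group and leave everyone else alone. The exchange rule then holds.

A partition into at most $n-62\ln n$ groups contains $p=\lfloor31\ln n\rfloor$ disjoint pairs, each inside a group. Order each pair as in Theorem 2(c). For any two such ordered pairs, the exchange rule forbids an event of probability $1/8$ in a uniformly random graph, and these events are independent. A union bound over the choices of ordered pairs gives probability at most $n^{2p}(7/8)^{\binom p2}$, which tends to zero. ∎

**Why count unreciprocated acceptances?** One might count only disagreements in which each of two players rejects an actual partner of the other. Theorem 1 fails for this smaller count. On $\mathbb Z/5\mathbb Z$, let $i$ reject only $i+3$. There is no disagreement of this kind. Yet the network is a five-cycle, which is not co-TT by Remark 1.

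## 7 Related work

**Endogenous networks.** The framework, the notions of consistency and alignment, and the exact dichotomy are due to Sadler and Golub (2021). They observe that their conditions, imposed inside a subgroup, describe the links inside that subgroup. Theorem 2 asks a group to agree about outsiders too, needs no alignment, and describes the whole network. Sadler (2023) treats convex costs under related ordinal conditions. The swap refinement comes from that paper, as does the theme that a common ranking produces clustering. König, Tessone and Zenou (2014) and Hiller (2017) derive nested split graphs in more specific models, in the former case with noise.

**Graph classes.** Monma, Reed and Trotter (1988) introduced co-TT graphs. For one group, the exchange rule is the min ordering condition of Hell, Huang, McConnell and Rafiey (2018), apart from the treatment of loops. The equivalence of (b) and (c) in Theorem 2 follows their argument. Cutoff representations of relations with nested rows are classical; see Mahadev and Peled (1995). The order in Lemma 1 and the proof of its part (b) adapt Theorem 1 of Cloteaux, LaMar, Moseman and Shook (2014). The exact one-group characterization is a short step from these results. The main work here is the optimal bound for arbitrary incentives and any number of groups.

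**Approximate structure.** Alon, Fischer and Newman (2007) proved polynomial removal lemmas for binary matrices. Gishboliner and Shapira (2017) state and use the case of nested rows, with an unspecified exponent. Ghandehari and Janssen (2019) prove a cube-root bound for approximating a matrix, in a given order, by a Robinson matrix. Lemma 3 is a version of a standard extension argument in monotonicity testing (Fischer et al., 2002). The device of sorting one coordinate at a time, used in Appendix A.3, comes from the same literature (Dodis et al., 1999).

## 8 Final remarks

Agreement within groups determines exactly which networks can be stable, and the number of disagreements bounds how far any stable network can depart from that class. Two questions remain. I have not optimized the constants, which are too large to be informative in small populations. I also do not know whether the one-group bound holds, with an additional term of order $n$, when only disagreements about actual partners are counted.

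## Appendix A: Omitted proofs

Square brackets around a statement denote its indicator.

### A.1 Proof of Lemma 1

Let $j$ be ahead of $\ell$. Comparing the numbers of players they accept gives
$$|\operatorname{Out}(j,\ell)|-|\operatorname{Out}(\ell,j)|+[j\to\ell]-[\ell\to j]\ge0,\tag{2}$$
which proves (a).

Let $(j,\ell;y)$ be an uncovered reversal, and put $T=\{j,\ell,y\}$. Then $\operatorname{Out}(j,\ell)=\emptyset$. By (2), we have $\operatorname{Out}(\ell,j)=\{y\}$, $j\to\ell$ and $\ell\not\to j$, and the two players accept equally many others.

*Claim.* Write $T=\{u,u',u''\}$ with $u,u'\in\Gamma$. Suppose $u\to u'\to u''$, $u'\not\to u$ and $u\not\to u''$. Then every $z\in\Gamma\setminus T$ who accepts $u$ also accepts $u'$.

To see this, suppose $z\to u$ and $z\not\to u'$. If $z\to u''$, then $z$ and $u$ disagree about $u'$ and $u''$. If $z\not\to u''$, then $z$ and $u'$ disagree about $u$ and $u''$. Either disagreement would cover the reversal.

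Apply the claim to $(j,\ell,y)$. From $\Gamma\setminus T$, player $\ell$ receives at least as many acceptances as $j$. She also receives one from $j$, who receives none from her. The tie-breaking rule placed $j$ first, so we must have $y\in\Gamma$, $y\to j$ and $y\not\to\ell$. In particular $\ell y\notin G$, which proves (b).

The acceptances inside $T$ are therefore exactly $j\to\ell\to y\to j$. The claim applies to each rotation of this cycle, so every member of $\Gamma\setminus T$ accepts all of $T$ or none of it.

For (c), let $(j',\ell';y)$ be a different uncovered reversal, with player set $T'$. If $\ell=\ell'$, then $j\notin T'$ accepts $\ell$ and rejects $y$, a contradiction.

So $\ell\ne\ell'$. Since $\ell\to y$ and $j'\not\to y$, we have $\ell\notin T'$, and hence $\ell$ accepts all of $T'$. As $\ell\not\to j$, it follows that $j\notin T'$. Since $j\not\to y$, player $j$ rejects all of $T'$. Thus $\ell'\in\operatorname{Out}(\ell,j)=\{y\}$, again a contradiction. ∎

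### A.2 Proof of Lemma 2

*Claim.* For an integer $h\ge1$, a word with defect $\delta\ge3h-2$ has at least $h^2$ inversions with $p'-p<3h$.

Delete the blank, if there is one. It suffices to find $h^2$ inversions with $p'-p\le3h-2$ in the shortened word. Since $\delta\ge h$, the word has at least $h$ zeros and at least $h$ ones. Let $z$ be the position of the $h$th zero from the left, and $y$ that of the $h$th one from the right.

If $y<z$, changing the zeros before $z$ and the ones after $z$ shows that $\delta\le2h-2$. So $z<y$. We can remove all inversions by changing the $h-1$ zeros before $z$, changing the $h-1$ ones after $y$, and making the word constant on $[z,y]$. Hence $[z,y]$ contains at least $h$ copies of each symbol. In particular, the window $P=[z,z+2h-2]$ ends before $y$. It has $2h-1$ positions, so one of two cases holds.

- *$P$ contains at least $h$ zeros.* Pair each of the first $h$ ones after $P$ with each of the $h$ nearest zeros on its left. None of these zeros precedes $P$. Each pair therefore spans at most $h$ zeros and $2h-1$ ones, endpoints included.
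- *$P$ contains at least $h$ ones.* These all follow $z$. Pair each of the first $h$ zeros of the word with each of the $h$ nearest ones on its right. None of these ones follows $P$. Each pair therefore spans at most $h$ ones and $2h-2$ zeros.

This proves the claim.

Let $M_h$ count the words with defect at least $3h-2$. At most $3hr$ pairs of positions satisfy $0<p'-p<3h$. By the claim and Cauchy–Schwarz,
$$M_hh^2\le\sum_{0<p'-p<3h}w_{pp'}\le(3hrQ)^{1/2}.$$
Thus $M_h\le\min\{M,Bh^{-3/2}\}$, where $B=(3rQ)^{1/2}$.

A word with defect $\delta$ is counted in $M_h$ for $\lceil\delta/3\rceil$ values of $h$. The total defect is therefore at most $3\sum_hM_h$. This is at most $3\zeta(3/2)B\le14(rQ)^{1/2}$, and it is also at most
$$3\int_0^\infty\min\{M,Bx^{-3/2}\}\,dx=9(MB^2)^{1/3}\le14(MrQ)^{1/3}.\qquad∎$$

### A.3 Proof of Theorem 3

Call the $K$ counted configurations **violations**.

In case (b), we may assume that every component of $G$ has at least four players. A smaller component already consists of ordered overlapping cliques, and this class is closed under disjoint unions. Removing such components preserves (1) and does not increase $K$.

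Define the disjoint union
$$W(j,\ell)=\begin{cases}\operatorname{In}(j,\ell)\sqcup\operatorname{Out}(j,\ell)&\text{in case (a)},\\ \operatorname{In}(j,\ell)\sqcup\operatorname{Out}(\ell,j)&\text{in case (b)},\end{cases}$$
and put $e(j,\ell)=|W(j,\ell)|$. Any member of $W(j,\ell)$ and any member of $W(\ell,j)$ form a violation together with $j$ and $\ell$. Each disagreement arises twice in this way, and each counted pattern once. Hence
$$\sum_{\{j,\ell\}}e(j,\ell)e(\ell,j)\le2K.\tag{3}$$

Let the score $\sigma(j)$ be the number of acceptances $j$ receives, plus the number she gives in case (a), and minus that number in case (b). Number the players by decreasing score.

**Lemma 4.** If $j<\ell$, then $e(j,\ell)\ge e(\ell,j)-2$. Moreover, for every $z\in W(\ell,j)$, some violation involves all of $j,\ell,z$.

*Proof.* In case (a), $\sigma(j)-\sigma(\ell)=e(j,\ell)-e(\ell,j)$. In case (b),
$$\sigma(j)-\sigma(\ell)=e(j,\ell)-e(\ell,j)+2\big([\ell\to j]-[j\to\ell]\big).$$
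This gives the first assertion. The second is immediate if $W(j,\ell)\ne\emptyset$. Otherwise we are in case (b), with $\ell\to j$ and $j\not\to\ell$. There are two possibilities.

- If $z\in\operatorname{In}(\ell,j)$, then $\ell\in\operatorname{Out}(z,j)$ and $j\in\operatorname{Out}(\ell,z)$.
- If $z\in\operatorname{Out}(j,\ell)$, then $\ell\in\operatorname{In}(j,z)$ and $j\in\operatorname{In}(z,\ell)$.

In both, for each consecutive pair $(u,u')$ of the cycle $(\ell,j,z)$, the third player lies in $W(u,u')$.

Let $x$ be any other player. If $x$ accepts some but not all of the three, then $x\in\operatorname{In}(u',u)$ for a consecutive pair. If some but not all of them accept $x$, then $x\in\operatorname{Out}(u,u')$ for a consecutive pair. Either way $x\in W(u',u)$, which gives the required violation.

If neither happens for any $x$, choose another player $x$ linked to one of the three. She exists because components have at least four players, and she must be linked to all three. If $z\in\operatorname{In}(\ell,j)$, then $z\in\operatorname{In}(x,j)$ and $\ell\in\operatorname{Out}(x,j)$. If $z\in\operatorname{Out}(j,\ell)$, then $j\in\operatorname{In}(x,\ell)$ and $z\in\operatorname{Out}(x,\ell)$. Each is a complement pattern involving $j,\ell,z$. ∎

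Let $X$ be the set of players involved in violations, and put $m=|X|\le\min\{n,4K\}$. In case (a), set $(i',j')\sqsupseteq(i,j)$ if $i'\le i$ and $j'\le j$. In case (b), do so if $i'\ge i$ and $j'\le j$.

*Step 1: all conflicts lie in $X\times X$.* Lemma 4 has the following consequence. If a rejection lies above an acceptance with the same first coordinate or the same second coordinate, then the three players concerned belong to $X$.

It remains to consider a conflict $(i',j')\sqsupseteq(i,j)$ with $i\ne i'$ and $j\ne j'$. If $i\ne j'$, the intermediate pair $(i,j')$ is an acceptance or a rejection. In either event, $X$ contains $i$, $j'$, and at least one of $i',j$. Likewise, if $i'\ne j$, then $X$ contains $i'$, $j$, and at least one of $i,j'$.

At least one of these two inequalities holds, since otherwise $j$ would reject her neighbor $i$. If both hold, all four players lie in $X$. If only one holds, the two alternatives in its conclusion coincide. So again all the players concerned lie in $X$.

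*Step 2: correcting $X\times X$.* Consider the matrix $([i\to j])_{i,j\in X}$ with a blank diagonal. Regard its rows and its columns as $2m$ words, complementing the entries of the column words in case (b). For $j<\ell$, we have $w_{j\ell}\le e(\ell,j)$.

If $e(j,\ell)\ge1$, Lemma 4 gives $w_{j\ell}^2\le3e(j,\ell)e(\ell,j)$. By (3), these pairs contribute at most $6K$ to $Q$. Any other pair with $w_{j\ell}>0$ has $w_{j\ell}\le2$ and lies in a violation, and there are at most $6K$ such pairs. Hence $Q\le30K$. By Lemma 2, the total row defect $R$ and total column defect $C$ satisfy
$$R+C\le14(60m^2K)^{1/3}.$$

Make the rows nonincreasing with $R$ changes, and fill the diagonal so that they stay nonincreasing. The column words now have total defect at most $C+R+m$. Sort each column word into nonincreasing order.

Sorting a word of defect $\delta$ changes at most $2\delta$ entries. Indeed, the sorted word and a nearest nonincreasing word have numbers of ones that differ by at most $\delta$, so they differ in at most $\delta$ positions. The rows remain nonincreasing after sorting, because the column sums of the matrix are nonincreasing.

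The ones in the resulting matrix form a set $F_0$ that is upward closed within $X\times X$. Since $m\le4K$, the number of off-diagonal changes is at most
$$R+2(C+R+m)\le170(m^2K)^{1/3}\le430\min\{K,(n^2K)^{1/3}\}.$$
By Step 1 and Lemma 3, the graph $G$ is within this distance of $H=H(F)$ for some upward closed $F$.

*Step 3: the shape of $H$.* In case (a), $j<\ell$ implies $H_\ell\setminus\{j\}\subseteq H_j\setminus\{\ell\}$. The sizes of these two sets differ by the difference in degrees, so $H$ is a nested split graph.

In case (b), $i<j$ implies $(j,i)\sqsupseteq(i,j)$, so $ij\in H$ exactly when $(i,j)\in F$. In that event $(i',j')\in F$ whenever $i\le i'<j'\le j$. Thus the endpoints of any link, together with all players between them, form a clique. It follows that the sets $H_i\cup\{i\}$ are intervals with nondecreasing endpoints, and $H$ consists of ordered overlapping cliques. ∎
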